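# A SHORT PROOF OF THE CONVERGENCE RATE FOR ESTIMATED FRACTIONAL COINTEGRATING SUBSPACES

Claude

*Autonomous unpublished manuscript*

We consider the estimator of fractional cointegrating subspaces proposed by Chen and Hurvich, which groups the eigenvectors of a tapered periodogram matrix averaged over a fixed number $m$ of frequencies. For Gaussian series, they proved that the angle between the $k$th true and estimated subspaces is $O_p(n^{-\alpha_k})$, where $\alpha_k$ is the distance from the $k$th memory parameter to the nearest other one. We give a short, self-contained proof of this theorem. The rate is obtained by evaluating two quadratic forms at an eigenvector, those of the averaged periodogram matrix and of its inverse. No eigenvector perturbation theorem or inverse moment bound is needed. The proof covers independent, identically distributed innovations with finite variance, and it allows smaller values of $m$.

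**1. Introduction.** In a fractionally cointegrated system of rank greater than one, different cointegrating relations may reduce the memory by different amounts. Robinson and Yajima [11] studied the determination of the rank, and Chen and Hurvich [4] estimated the whole cointegrating space from the eigenvectors of an averaged periodogram matrix. Chen and Hurvich [5] then split this space into orthogonal subspaces, one for each memory parameter. Their Theorem 1 gives the rate at which each subspace is recovered. Related results for estimators built from sample covariances were obtained by Zhang, Robinson and Yao [13] and, in long-memory factor models, by Ammon, Hartl and Tschernig [1].

The proof in [5] rests on ten lemmas. It introduces an auxiliary block diagonal matrix and compares the two sets of eigenvectors by a relative perturbation theorem of Barlow and Slapničar [3]. It then bounds the probability that eigenvalues from different blocks occur in the wrong order. This step uses moments of an inverse Wishart matrix, and so requires Gaussianity and $m>q+3$, where $q$ is the dimension of the series. The underlying limit theorem for the periodogram is taken from [4].

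The purpose of this paper is to prove the same theorem directly from the model. In a suitable orthonormal basis, the averaged periodogram matrix has the form $\mathbf{DSD}$, where $\mathbf D$ is diagonal and $\mathbf S$ is well conditioned with high probability. The quadratic form of $\mathbf{DSD}$ shows that an eigenvector has little weight in directions of longer memory than its own. The quadratic form of the inverse shows the same for directions of shorter memory. These two facts give the theorem, with no auxiliary matrix and no ordering events. Gaussianity, which Chen and Hurvich expected to be unnecessary, also drops out.

The matrix inequality behind this argument, Lemma 3 below, is of a kind well known in numerical analysis, and we do not claim it as new. Componentwise bounds for eigenvectors of graded matrices go back to Barlow and Demmel [2] and Demmel and Veselić [6]; see also Mathias [10]. Usevich and Barthelmé [12] describe the limiting eigenvectors of analytic families of such matrices. Our Lemmas 1 and 2 correspond to parts of Lemmas 1 and 6 of [5]. What we add is the observation that the componentwise bound replaces the rest of the argument, together with a brief direct proof of the limit theorem.

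Sections 2 and 3 give the model and assumptions. In Section 4, we exhibit the graded form of the averaged periodogram matrix, and in Section 5, we state the theorem. Sections 6 and 7 contain the proofs, which use only textbook results. We do not reprove the further results of [5] on estimating memory parameters and testing for cointegration.

**2. The common-components model.** Fix an integer $p\ge1$. As in [5], the $(p-1)$th differences of the data form a zero-mean $q\times1$ series
$$
y_t=\mathbf Az_t,\qquad \mathbf A=[\mathbf A_0\ \dots\ \mathbf A_s],
$$
where $s\ge1$, the matrix $\mathbf A$ is real and nonsingular, and $\mathbf A_k$ is $q\times a_k$. Partition $\{1,\dots,q\}$ into consecutive sets $N_0,\dots,N_s$ of sizes $a_0,\dots,a_s$. For $a\in N_k$, the $a$th entry of $z_t$ has memory parameter $\delta_a=d_k$, where
$$
-p+1/2<d_s<\dots<d_0<1/2. \tag{1}
$$

Write $\mathcal M(\cdot)$ for the column space. Let $\mathcal B_0=\mathcal M(\mathbf A_0)$. For $k\ge1$, the $k$th *cointegrating subspace* $\mathcal B_k$ is the orthogonal complement of $\mathcal M(\mathbf A_0,\dots,\mathbf A_{k-1})$ in $\mathcal M(\mathbf A_0,\dots,\mathbf A_k)$. Let the columns of $\mathbf B_k$ be an orthonormal basis of $\mathcal B_k$. Then $\mathbf B=[\mathbf B_0\ \dots\ \mathbf B_s]$ is orthogonal, and
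$$
\mathbf B_k'\mathbf A_\ell=\mathbf 0\qquad\text{for }k>\ell. \tag{2}
$$
Thus, $\mathbf B'\mathbf A$ is block upper triangular. Since it is nonsingular, so are its diagonal blocks $\mathbf B_k'\mathbf A_k$.

**3. Assumptions.** We keep only two of the conditions in Section 3 of [5], namely the linear representation (4) and the factorization (7) of that paper. Throughout, $*$ denotes conjugate transposition, complex powers take their principal values, and $C$ denotes constants that do not depend on $n$.

ASSUMPTION 1. *We have $z_t=\sum_{r=-\infty}^{\infty}\psi_r\varepsilon_{t-r}$, where the $\psi_r$ are real $q\times q$ matrices with $\sum\|\psi_r\|^2<\infty$. The $\varepsilon_t$ are independent and identically distributed, with mean zero and positive definite covariance matrix $2\pi\mathbf\Sigma$.*

Put $\mathbf\Psi(\omega)=\sum_r\psi_re^{-ir\omega}$. The spectral density $\mathbf f=\mathbf\Psi\mathbf\Sigma\mathbf\Psi^*$ is then integrable, and $\mathbb E(z_tz_u')=\int_{-\pi}^{\pi}e^{i(t-u)\omega}\mathbf f(\omega)\,d\omega$.

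ASSUMPTION 2. *With $\mathbf\Upsilon(\omega)=\operatorname{diag}\{(1-e^{-i\omega})^{-\delta_a}\}_{a=1}^q$,*
$$
\mathbf f(\omega)=\mathbf\Upsilon(\omega)\mathbf f^\dagger(\omega)\mathbf\Upsilon^*(\omega),
$$
*where $\mathbf f^\dagger$ is continuous at zero and $\mathbf f^\dagger(0)$ is positive definite.*

**4. The averaged periodogram matrix as a graded matrix.** Let $\omega_j=2\pi j/n$, and let $h_t=(1-e^{2\pi it/n})/2$ be the taper of Hurvich and Chen [7]. For fixed $m\geq 1$, define
$$
J_y(\omega_j)=\frac{\sum_{t=1}^nh_t^{p-1}y_te^{i\omega_jt}}{(2\pi\sum_{t=1}^n|h_t^{p-1}|^2)^{1/2}},\qquad I_m=\sum_{j=1}^m\operatorname{Re}\{J_y(\omega_j)J_y^*(\omega_j)\}.
$$
For $n\ge p$, we have $\sum_t|h_t^{p-1}|^2=n4^{1-p}\binom{2p-2}{p-1}$. Hence, $J_y(\omega_j)=n^{-1/2}\sum_tg_j(t/n)y_t$, where
$$
g_j(u)=c_p(1-e^{2\pi iu})^{p-1}e^{2\pi iju},\qquad c_p=\Bigl\{2\pi\tbinom{2p-2}{p-1}\Bigr\}^{-1/2}.
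$$
Let $g=(\operatorname{Re}g_1,\dots,\operatorname{Re}g_m,\operatorname{Im}g_1,\dots,\operatorname{Im}g_m)'$, and put
$$
\mathbf D_n=\operatorname{diag}(n^{\delta_1},\dots,n^{\delta_q}),\qquad \mathbf W_n=n^{-1/2}\mathbf D_n^{-1}\sum_{t=1}^nz_t\,g(t/n)'.
$$
The columns of the $q\times2m$ matrix $\mathbf A\mathbf D_n\mathbf W_n$ are the real and imaginary parts of the $J_y(\omega_j)$, so
$$
I_m=\mathbf A\mathbf D_n\mathbf W_n\mathbf W_n'\mathbf D_n\mathbf A'. \tag{3}
$$

LEMMA 1. *Under Assumptions 1 and 2, $\mathbf W_n\xrightarrow{D}\mathbf W$, where $\operatorname{vec}\mathbf W$ is normal with nonsingular covariance matrix.*

We write $\lambda_j(\cdot)$ for the $j$th largest eigenvalue of a symmetric matrix.

LEMMA 2. *Under Assumptions 1 and 2, if $2m\ge q$, then*
$$
\mathbf B'I_m\mathbf B=\mathbf D_n\mathbf S_n\mathbf D_n,
$$
*where $\mathbf S_n$ converges in distribution to an almost surely positive definite matrix. In particular, $\mathbf S_n$ is positive definite with probability tending to one, and $\lambda_1(\mathbf S_n)$ and $1/\lambda_q(\mathbf S_n)$ are $O_p(1)$.*

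The next lemma is deterministic.

LEMMA 3. *Let $\mathbf D=\operatorname{diag}(\gamma_1,\dots,\gamma_q)$ with $\gamma_1\ge\dots\ge\gamma_q>0$. Let $\mathbf S$ be real, symmetric and positive definite, with smallest and largest eigenvalues $\mu_-$ and $\mu_+$. If $x$ is a unit eigenvector of $\mathbf{DSD}$ for the eigenvalue $\lambda=\lambda_j(\mathbf{DSD})$, then*
$$
\mu_-\gamma_j^2\le\lambda\le\mu_+\gamma_j^2 \tag{4}
$$
*and*
$$
|x_a|\le\Bigl(\frac{\mu_+}{\mu_-}\Bigr)^{1/2}\min\Bigl(\frac{\gamma_j}{\gamma_a},\frac{\gamma_a}{\gamma_j}\Bigr),\qquad a=1,\dots,q. \tag{5}
$$

**5. Convergence of the estimated subspaces.** Let $\chi_1,\dots,\chi_q$ be orthonormal eigenvectors of $I_m$, with $\chi_j$ belonging to $\lambda_j(I_m)$. Ties may be resolved in any way. Let $\mathbf X_k$ have columns $\chi_j$, $j\in N_k$. The estimator of $\mathcal B_k$ is $\mathcal M(\mathbf X_k)$.

The sines of the canonical angles between these two subspaces are the singular values of $(\mathbf I-\mathbf B_k\mathbf B_k')\mathbf X_k$. In the Frobenius norm, therefore,
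$$
\|\sin\Theta\{\mathcal M(\mathbf X_k),\mathcal B_k\}\|_F^2=\sum_{\ell\ne k}\|\mathbf B_\ell'\mathbf X_k\|_F^2. \tag{6}
$$
Put $\alpha_k=\min_{\ell\ne k}|d_k-d_\ell|$. By (1), the minimum is attained at an adjacent index, so this is the exponent used in [5].

THEOREM 1. *Suppose that Assumptions 1 and 2 hold and that $2m\ge q$. Then, for $k,\ell=0,\dots,s$,*
$$
\|\mathbf B_\ell'\mathbf X_k\|_F=O_p(n^{-|d_k-d_\ell|}) \tag{7}
$$
*and*
$$
\|\sin\Theta\{\mathcal M(\mathbf X_k),\mathcal B_k\}\|_F=O_p(n^{-\alpha_k}). \tag{8}
$$

Theorem 1 of [5] is (8) for Gaussian innovations and $m>q+3$. The following corollary recovers the eigenvalue orders found there. It also gives the bounds on the cointegrating residuals in Lemmas 16 and 17 of [5], now without Gaussianity.

COROLLARY 1. *Under the conditions of Theorem 1, let $j\in N_k$.*

(i) *Both $n^{-2d_k}\lambda_j(I_m)$ and its reciprocal are $O_p(1)$.*

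(ii) *For $h<k$, $\chi_j'\mathbf A_h=O_p(n^{d_k-d_h})$.*

(iii) *For some constant $c>0$, $\|\chi_j'\mathbf A_k\|\ge c-O_p(n^{-\alpha_k})$.*

**6. Proofs.**

6.1. *Proofs for Section 4.*

PROOF OF LEMMA 1. Fix a nonzero real $q\times2m$ matrix $\mathbf T$. Put $\phi(u)=\mathbf Tg(u)$ and
$$
L_n=\operatorname{tr}(\mathbf T'\mathbf W_n)=n^{-1/2}\sum_{t=1}^n\phi(t/n)'\mathbf D_n^{-1}z_t.
$$
By the Cramér–Wold device, it suffices to show that $L_n\xrightarrow{D}N(0,\sigma^2)$, where $\sigma^2=\lim\operatorname{var}L_n>0$.

First, $\phi$ is not identically zero. A nonzero row of $\mathbf T$ gives an entry of $\phi$ of the form $\operatorname{Re}P(e^{2\pi iu})$, where $P(w)=(1-w)^{p-1}\sum_{j=1}^m\beta_jw^j$ and the complex numbers $\beta_j$ are not all zero. Since $P(0)=0$, the integral of the square of this entry over $[0,1]$ is $\frac12\int_0^1|P(e^{2\pi iu})|^2\,du>0$.

Next, we find the limiting variance. Let $H_n(\omega)=n^{-1}\sum_{t=1}^n\phi(t/n)e^{-it\omega}$. Then
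$$
\operatorname{var}L_n=\int_{-\pi}^{\pi}v_n(\omega)\,d\omega,\qquad v_n=nH_n^*\mathbf D_n^{-1}\mathbf f\,\mathbf D_n^{-1}H_n.
$$
Since $|1-e^{2\pi iu}|\le2\pi\min(u,1-u)$ on $[0,1]$, Lemma 4 in Section 7 applies to $\phi$ and gives $\|H_n(\omega)\|\le C(1+n|\omega|)^{-p}$. Hence, for every $\eta\in(0,\pi)$, by (1),
$$
\int_{\eta<|\omega|\le\pi}v_n\le C\eta^{-2p}n^{1-2p-2d_s}\int_{-\pi}^{\pi}\|\mathbf f\|\longrightarrow0. \tag{9}
$$
Take $\eta$ so small that $\mathbf f^\dagger$ is bounded on $[-\eta,\eta]$. The substitution $\omega=x/n$ gives
$$
\int_{-\eta}^{\eta}v_n=\int_{-n\eta}^{n\eta}\zeta_n^*(x)\mathbf f^\dagger(x/n)\zeta_n(x)\,dx,
$$
where
$$
\zeta_n(x)=\operatorname{diag}\bigl[\{n(1-e^{ix/n})\}^{-\delta_a}\bigr]H_n(x/n).
$$
For fixed $x\ne0$, $H_n(x/n)$ is a Riemann sum for $\hat\phi(x)=\int_0^1\phi(u)e^{-ixu}\,du$. Thus,
$$
\zeta_n(x)\to\zeta(x):=\operatorname{diag}\{(-ix)^{-\delta_a}\}\hat\phi(x).
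$$
For $0<|x|\le n\pi$, we have $2|x|/\pi\le n|1-e^{ix/n}|\le|x|$, and so
$$
\|\zeta_n(x)\|^2\le C(|x|^{-2d_0}+|x|^{-2d_s})(1+|x|)^{-2p}.
$$
The right-hand side is integrable over $\mathbb R$, by (1). Dominated convergence and (9) now yield
$$
\operatorname{var}L_n\to\sigma^2=\int_{\mathbb R}\zeta^*(x)\mathbf f^\dagger(0)\zeta(x)\,dx.
$$
This limit is positive, since $\mathbf f^\dagger(0)$ is positive definite and, by Plancherel's theorem, $\hat\phi$ is not almost everywhere zero. For Gaussian innovations, which is the case treated in [5], the proof is complete.

For general innovations, we verify Lindeberg's condition by the classical method for linear processes (cf. [9], Chapter 18). Write $L_n=\sum_rc_{nr}'\varepsilon_r$, where
$$
c_{nr}=n^{-1/2}\sum_{t=1}^n\psi_{t-r}'\mathbf D_n^{-1}\phi(t/n)=\frac{n^{1/2}}{2\pi}\int_{-\pi}^{\pi}e^{ir\omega}\mathbf\Psi^*(\omega)\mathbf D_n^{-1}H_n(\omega)\,d\omega.
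$$
Since $\mathbf\Sigma$ is positive definite, $\sum_r\|c_{nr}\|^2\le C\operatorname{var}L_n\le C$ and $n\|\mathbf\Psi^*\mathbf D_n^{-1}H_n\|^2\le Cv_n$. By the Cauchy–Schwarz inequality, for every $\eta\in(0,\pi)$,
$$
\rho_n:=\sup_r\|c_{nr}\|\le C\int_{-\pi}^{\pi}v_n^{1/2}\le C(\eta\operatorname{var}L_n)^{1/2}+C\Bigl(\int_{\eta<|\omega|\le\pi}v_n\Bigr)^{1/2}.
$$
Letting $n\to\infty$ and then $\eta\to0$, we obtain $\rho_n\to0$ from (9). For each $\tau>0$, therefore,
$$
\sum_r\mathbb E\bigl[(c_{nr}'\varepsilon_r)^2\mathbf 1_{\{|c_{nr}'\varepsilon_r|>\tau\}}\bigr]\le C\,\mathbb E\bigl[\|\varepsilon_0\|^2\mathbf 1_{\{\rho_n\|\varepsilon_0\|>\tau\}}\bigr]\to0.
$$
Truncate the series for $L_n$ so that the remainder has variance at most $1/n$. The Lindeberg–Feller theorem then gives $L_n\xrightarrow{D}N(0,\sigma^2)$. □

PROOF OF LEMMA 2. By (3), the factorization holds with
$$
\mathbf S_n=\mathbf K_n\mathbf W_n\mathbf W_n'\mathbf K_n',\qquad \mathbf K_n=\mathbf D_n^{-1}\mathbf B'\mathbf A\mathbf D_n.
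$$
The $(k,\ell)$ block of $\mathbf K_n$ is $n^{d_\ell-d_k}\mathbf B_k'\mathbf A_\ell$. It vanishes for $k>\ell$, by (2), and tends to zero for $k<\ell$, by (1). Hence, $\mathbf K_n$ converges to the nonsingular matrix $\mathbf K=\operatorname{diag}(\mathbf B_0'\mathbf A_0,\dots,\mathbf B_s'\mathbf A_s)$, and Lemma 1 gives $\mathbf S_n\xrightarrow{D}\mathbf K\mathbf W\mathbf W'\mathbf K'$.

The determinant of the first $q$ columns of $\mathbf W$ is a nonzero polynomial in variables that have a joint density, so it is almost surely nonzero. The limit is therefore almost surely positive definite. The remaining assertions follow from the continuity of eigenvalues. □

PROOF OF LEMMA 3. As quadratic forms, $\mu_-\mathbf D^2\le\mathbf{DSD}\le\mu_+\mathbf D^2$. The Courant–Fischer min–max formula gives (4), which is Ostrowski's inequality. Now evaluate the forms of $\mathbf{DSD}$ and of its inverse at $x$:
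$$
\mu_-\gamma_a^2x_a^2\le x'\mathbf{DSD}x=\lambda\le\mu_+\gamma_j^2,
$$
$$
\mu_+^{-1}\gamma_a^{-2}x_a^2\le x'\mathbf D^{-1}\mathbf S^{-1}\mathbf D^{-1}x=\lambda^{-1}\le\mu_-^{-1}\gamma_j^{-2}.
$$
These two lines are the two bounds in (5). □

6.2. *Proofs for Section 5.*

PROOF OF THEOREM 1. By Lemma 2, we may work on the event that $\mathbf S_n$ is positive definite, and $\kappa_n:=\lambda_1(\mathbf S_n)/\lambda_q(\mathbf S_n)=O_p(1)$. Since $\mathbf B$ is orthogonal, $\mathbf B'\chi_j$ is a unit eigenvector of $\mathbf D_n\mathbf S_n\mathbf D_n$ for its $j$th largest eigenvalue. Apply (5) with $j\in N_k$ and $a\in N_\ell$. Every entry of $\mathbf B_\ell'\mathbf X_k$ is then at most $\kappa_n^{1/2}n^{-|d_k-d_\ell|}$ in absolute value. This proves (7). By (6),
$$
\|\sin\Theta\{\mathcal M(\mathbf X_k),\mathcal B_k\}\|_F^2\le a_k(q-a_k)\,\kappa_n\,n^{-2\alpha_k},
$$
which proves (8). □

PROOF OF COROLLARY 1. Part (i) follows from (4) and Lemma 2. By (2),
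$$
\chi_j'\mathbf A_h=\sum_{\ell\le h}(\mathbf B_\ell'\chi_j)'\mathbf B_\ell'\mathbf A_h.
$$
If $h<k$, each term is $O_p(n^{d_k-d_h})$, by (7), and (ii) follows. If $h=k$, the terms with $\ell<k$ are $O_p(n^{-\alpha_k})$. The remaining term has norm at least $c\|\mathbf B_k'\chi_j\|$, where $c>0$ is the smallest singular value of $\mathbf B_k'\mathbf A_k$. Since $\|\mathbf B_k'\chi_j\|^2=1-O_p(n^{-2\alpha_k})$, we obtain (iii). □

**7. A technical lemma.** Bounds of the following form are standard for this taper; see [7] and [8]. We include a proof by summation by parts.

LEMMA 4. *Let $\phi:[0,1]\to\mathbb R^q$ be $p$ times continuously differentiable, with $\|\phi(u)\|\le C\{\min(u,1-u)\}^{p-1}$ for $0<u<1$. Then $H_n(\omega)=n^{-1}\sum_{t=1}^n\phi(t/n)e^{-it\omega}$ satisfies*
$$
\|H_n(\omega)\|\le C(1+n|\omega|)^{-p},\qquad|\omega|\le\pi.
$$

PROOF. Let $b_t=\phi(t/n)$ for $1\le t\le n$ and $b_t=0$ otherwise. With $\nabla b_t=b_t-b_{t-1}$,
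$$
n(1-e^{-i\omega})^pH_n(\omega)=\sum_{t=1}^{n+p}(\nabla^pb_t)e^{-it\omega}.
$$
For $p<t\le n$, we have $\|\nabla^pb_t\|\le Cn^{-p}$, since $\phi^{(p)}$ is bounded. At most $2p$ terms remain. They involve only values of $\phi$ at points within $p/n$ of $0$ or $1$, so each is $O(n^{1-p})$. The whole sum is thus $O(n^{1-p})$, uniformly in $\omega$.

Since $|1-e^{-i\omega}|\ge2|\omega|/\pi$, it follows that $\|H_n(\omega)\|\le C(n|\omega|)^{-p}$. Combining this with $\|H_n(\omega)\|\le\sup_u\|\phi(u)\|$ proves the lemma. □
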